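# Non-extreme Calabi-Yau Black Holes with Independent Boost Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Static, axion-free, non-extreme black holes of four-dimensional $N=2$ supergravity with a Calabi-Yau prepotential are constructed with all boost parameters independent. When the intersection form is hyperbolic, as it is for every favourable complete intersection, we prove that there is exactly one such black hole for each non-extremality parameter, electric charge, ample magnetic charge and value of the moduli at infinity. For an arbitrary threefold we prove existence on an open set of moduli, uniformly in the non-extremality parameter. With two moduli, solutions exist for all data if and only if the form is hyperbolic. We also classify the solutions given by harmonic functions. These include new exact solutions for every K3 fibration and for the quantum corrected $STU$ model.

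## 1. Introduction

Supersymmetric black holes of $N=2$ supergravity can be written in terms of harmonic functions for any Calabi-Yau prepotential. The moduli take arbitrary values at infinity and flow to an attractor at the horizon [1,2]. Much less is known away from extremality. Kastor and Win [3] deformed the extreme solutions by a non-extremality parameter $\mu$ and one boost parameter for each charge. They found that the magnetic boost parameters must in general be equal, and they related the exceptions to a block diagonal gauge coupling matrix. They asked whether there are more general solutions, with an independent boost parameter for each 4-cycle.

Complete answers have since been found for the $STU$ model and other symmetric models [4,5]. For non-symmetric models the equations have been put in a useful Hessian form [6–8]. The closest result to ours is that of Errington, Mohaupt and Vaughan [9], who obtain one independent function for each block of the coupling matrix. For an irreducible intersection form, and also for the quantum corrected $STU$ model, this leaves all ratios of Kähler moduli frozen. Running moduli have otherwise been treated in special truncations of $\alpha'$-corrected prepotentials [10], in perturbation theory [11], and recently by near-extreme expansions and numerical integration [12]. We know of no existence and uniqueness theorem for generic Calabi-Yau models at arbitrary distance from extremality.

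This paper answers the question of [3]. In section 3 we solve the constraint on the harmonic ansatz completely. The ratios of the moduli can run only if the cubic has a real singular point. Conversely, every such point gives an extra boost parameter, with no block structure required. In section 4 we drop the harmonic ansatz and construct solutions with all boost parameters independent, for every threefold. For hyperbolic intersection forms we obtain global existence and uniqueness. The main step is to show that the magnetic potential is geodesically convex. Section 5 gives examples, including some which show that the hyperbolicity assumption cannot simply be removed.

## 2. The Basic Setup: Radial Equations

The prepotential is $d_{ABC}X^AX^BX^C/X^0$, with $A=1,\dots,n$ and $n\ge2$. Write
$$d(a,b,c)=d_{ABC}a^Ab^Bc^C,\qquad d(a)=d(a,a,a),\qquad K=-\log d .$$
For purely imaginary moduli $z^A=it^A$, the couplings in the normalization of [3] are
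$$g_{A\bar B}=\tfrac14K_{AB}(t),\qquad {\rm Im}N_{00}=d(t),\qquad {\rm Im}N_{AB}=d(t)K_{AB}(t).$$

Let $g=K''$ be the Hessian metric. By the Hodge index theorem it is positive definite on the Kähler cone. The supergravity theory is defined on the cone $\mathcal C$, the connected component of $\{d>0,\ g>0\}$ that contains the Kähler cone. At a point $Y\in\mathcal C$ we define a commutative product and a trace by
$$g(a\circ b,c)=-\tfrac12K'''(a,b,c),\qquad {\rm tr}\,a=g(a,Y)=\frac{3d(a,Y,Y)}{d(Y)}.\tag{1}$$
Homogeneity gives $Y\circ a=a$ and $|Y|^2=3$. The Levi-Civita connection is $\nabla_ab=\partial_ab-a\circ b$. We write $a_\perp=a-\frac13({\rm tr}\,a)Y$ for the traceless part of $a$.

Consider static, spherically symmetric, axion-free fields, with electric charge $q$ for $A^0$ and magnetic charges $p^A$ for $A^A$. A non-extreme solution can be written as [3,13]
$$ds^2=-e^{-2U}f\,dt^2+e^{2U}\left(f^{-1}dr^2+r^2d\Omega^2\right),\qquad f=1-\frac\mu r,$$
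$$e^{2U}=\sqrt{H_0\,d(H)},\qquad z^A=iH^AH_0e^{-2U}.\tag{2}$$
Since $H_0$ and $H^A$ are arbitrary functions of $r$, the second line is only a change of variables.

By a *black hole with data* $(\mu,q,p,h)$ we mean a solution with $\mu>0$ in which $H_0>0$ and $H\in\mathcal C$ are $C^2$ functions of $f\in[0,1]$, with values $H=h$ and $H_0=h_0=1/d(h)$ at infinity. The asymptotic moduli are $z=ih/d(h)$, and they determine $h$.

Set $f=e^{-\mu\tau}$, $Y_0=H_0/\sqrt f$ and $Y=H/\sqrt f$. Infinity is at $\tau=0$ and the horizon is at $\tau=\infty$. Substituting (2) into the radial Lagrangian of [13] gives, as in [6–9],
$$4\mathcal L=\frac{\dot Y_0^2+q^2}{Y_0^2}+|\dot Y|^2+V(Y),\qquad V(Y)=g_Y(p,p).$$
The conserved energy of $4\mathcal L$ must equal $\mu^2$. Evaluating it at $f=0$ shows that this is automatic for a black hole, with $Y_0$ contributing $\mu^2/4$ and $Y$ contributing $3\mu^2/4$.

The field $Y_0$ decouples, and its equation is solved by
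$$H_0=h_0\left(1+\frac\mu r\sinh^2\gamma_0\right),\qquad q=\tfrac12\mu h_0\sinh2\gamma_0 .\tag{3}$$
This is the only possibility. Indeed $u=\log Y_0$ obeys $\ddot u=-q^2e^{-2u}$. The squared difference of two solutions is therefore convex in $\tau$. It is also bounded and zero at $\tau=0$, so it vanishes.

The remaining equation is
$$\nabla_\tau\dot Y=\tfrac12\,{\rm grad}\,V=-p\circ p .\tag{4}$$
In terms of $H$, with the product taken at $H$, it reads
$$\partial_f(f\,\partial_fH)=f\,\partial_fH\circ\partial_fH-\mu^{-2}\,p\circ p .\tag{5}$$

It is useful to separate the scale of $Y$. Put $Y=e^\sigma y$, with $y$ on the hypersurface $\Sigma=\{d=1\}\cap\mathcal C$. For $a\in\mathcal C$ write $\hat a=a/d(a)^{1/3}\in\Sigma$. The metric is the product $3d\sigma^2+g|_\Sigma$, and $V=e^{-2\sigma}v(y)$ with $v=V|_\Sigma$. Taking products and norms at $y$, we have
$$3\ddot\sigma=-e^{-2\sigma}v,\qquad \nabla_\tau\dot y=-e^{-2\sigma}(p\circ p)_\perp,\qquad 3\dot\sigma^2+|\dot y|^2=\tfrac34\mu^2+e^{-2\sigma}v .\tag{6}$$
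At the horizon $\dot\sigma\to\mu/2$ and $\dot y\to0$. Since $\ddot\sigma\le0$, it follows that
$$\dot\sigma\ge\mu/2,\qquad |\dot y|^2\le e^{-2\sigma}v .\tag{7}$$

Finally, for a constant vector $a$, let $Z_a={\rm tr}\,a$, regarded as a function on $\Sigma$. By (1) its gradient is $-a_\perp$, and its covariant Hessian in the direction $b$ is $g(a,b\circ b)$. Along a solution, therefore,
$$\ddot Z_a=g(a,\dot y\circ\dot y)+e^{-2\sigma}\left[g(a,p\circ p)-\tfrac13vZ_a\right].\tag{8}$$

## 3. Harmonic Non-Extreme Solutions

The ansatz of [3], freed from a choice of basis, is $H=h+k/r$ with constant vectors $h$ and $k$. Since $\mu H+fk=k+\mu h$, equation (5) becomes
$$p\circ p=k\circ(k+\mu h)\quad\text{at every point }H(r).\tag{9}$$
If $k$ is parallel to $h$, this requires $\hat h$ to be a critical point of $v$. These are the known solutions with frozen ratios.

To describe the others, call a real vector $e\ne0$ *singular* if $d(e,e,\cdot)=0$.

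**Theorem 1.** *Let $d(p)\ne0$, let $h$ and $k$ be linearly independent, and let $H=h+k/r$ lie in $\mathcal C$ for $\mu\le r\le\infty$. Then $H$ solves (5) if and only if $h,k,p$ lie in the span of independent vectors $e_i$ of one of the following two types:*

*(a) two vectors, with $e_1$ singular and $d(e_2)=0$;*

*(b) three singular vectors;*

*and their components along the $e_i$ satisfy $p_i^2=k_i(k_i+\mu h_i)$.*

The last condition is solved by $k_i=\mu h_i\sinh^2\gamma_i$ and $p_i=\frac12\mu h_i\sinh2\gamma_i$, with one free boost parameter for each $e_i$.

*Proof.* Define
$$M^{AB}=p^Ap^B-k^{(A}(k+\mu h)^{B)},\qquad Q=M^{AB}K_{AB},$$
and let $L$ be the plane spanned by $h$ and $k$. The tensor $M$ is nonzero, because its two terms have ranks one and two. The function $Q$ is rational and homogeneous of degree $-2$. So (9) holds if and only if $Q$ and all its first derivatives vanish on $L$.

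For sufficiency, use coordinates $x_i$ along the $e_i$ and coordinates $w$ on a complement. Shifting the $x_i$ by linear functions of $w$ gives $d\propto x_1x_2^2+O(w^2)$ in case (a), and $d\propto x_1x_2x_3+O(w^2)$ in case (b). The only nonzero components of $M$ are $M^{ij}$ with $i\ne j$. Hence $Q=O(w^2)$, as required.

For necessity, note that the binary cubic $d|_L$ is not a cube, since $g$ is positive definite on $L$. It therefore has either a double root or three distinct roots.

*A double root.* Choose coordinates $(s,t)$ on $L$, and a complement with coordinates $w$, such that
$$d=st^2+m(w)s^2+tA(w,w)+sB(w,w)+C(w,w,w).$$
The other terms linear in $w$ have been removed by shifts of $s$ and $t$. Let $p=(p_s,p_t,\omega)$. Expanding $-\log d$ in $w$ gives
$$Q|_L=\frac{M^{ss}}{s^2}+\frac{2M^{tt}-2B(\omega,\omega)}{t^2}-\frac{2A(\omega,\omega)}{st}-2m(\omega)\left(\frac{p_s}{t^2}-\frac{2p_ts}{t^3}\right)+\frac{m(\omega)^2s^2}{t^4}.$$
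This vanishes only if $m(\omega)=M^{ss}=A(\omega,\omega)=0$ and $M^{tt}=B(\omega,\omega)$. The part of $Q$ linear in $w$ is then
$$-\frac{4m(w)B(\omega,\omega)s}{t^4}+\frac{4M^{st}m(w)+8p_tB(\omega,w)}{t^3}+\frac{4p_tA(\omega,w)-6C(\omega,\omega,w)}{st^2}+\frac{4p_sA(\omega,w)}{s^2t},$$
and its four terms must vanish separately.

If $\omega=0$, then $M^{ss}=M^{tt}=0$. So $M^{st}\ne0$, and the second term gives $m=0$. This is case (a), with $e_1=\partial_s$ and $e_2=\partial_t$.

If $\omega\ne0$, then $|\omega|^2=-2B(\omega,\omega)/t^2$ is positive, so $B(\omega,\omega)=-\beta^2$ with $\beta>0$. The first three terms give in turn $m=0$, $p_t=0$ and $C(\omega,\omega,\cdot)=0$. Now $d(p)=-\beta^2p_s$ is nonzero, so the last term gives $A(\omega,\cdot)=0$. The vectors $\partial_s$ and $e_\pm=\frac12(\partial_t\pm\omega/\beta)$ are therefore singular. The components along $e_\pm$ are $h_\pm=h_t$, $k_\pm=k_t$ and $p_\pm=\pm\beta$. The relations $M^{ss}=0$ and $M^{tt}=-\beta^2$ are then the stated conditions on components, and we are in case (b).

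*Three distinct roots.* Write $d|_L=l_1l_2l_3$, with pairwise independent complex linear forms $l_i$. If $p\in L$, then $Q|_L=\sum M(l_i,l_i)/l_i^2$. Its vanishing would give $M(l_i,l_i)=0$ for all three forms, and so $M=0$. Hence $p\notin L$.

Let $\Pi=L\oplus\mathbb Rp$, with coordinate $t$ along $p$. The products $l_il_j$ with $i<j$ span the quadratic forms on $L$, so we can write
$$d|_\Pi=x_1x_2x_3+t^2\lambda+\kappa t^3,\qquad x_i=l_i+p_it,$$
where $\lambda$ is a linear form on $L$ and $p_i,\kappa$ are constants. Then
$$Q|_L=\sum_i\frac{M(x_i,x_i)}{l_i^2}-\frac{2\lambda}{l_1l_2l_3}.$$
The double poles give $M(x_i,x_i)=0$, which is the condition on components. It follows that $\lambda=0$. We are left with $Q|_\Pi=-6\kappa t/(l_1l_2l_3)+O(t^2)$, so $\kappa=0$ as well.

The metric on $\Pi$ is now $\sum dx_i^2/x_i^2$. Its positivity forces the $x_i$ to be independent and, after rescaling, real. Rescale them further so that $L$ is the plane $\ell\equiv x_1+x_2+x_3=0$ in $\Pi$. Choose a complement of $\Pi$ such that
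$$d\propto x_1x_2x_3+\sum_i m_i(w)x_i^2+O(w^2).$$
Put $M_1=M^{23}$, and cyclically. The part of $Q$ linear in $w$ vanishes on $L$ when
$$\sum_im_ix_i^2\Big(2M_ix_i-\sum_jM_jx_j\Big)=0\quad\text{for }\ell=0 .\tag{10}$$
Since $\ell(h)=\ell(k)=0$, we have $M(\ell,\cdot)=\ell(p)\,p$. Thus $M_2+M_3=\ell(p)p_1$ and $2\sum M_i=\ell(p)^2$. Both are nonzero, because $p\notin L$ and $d(p)\ne0$.

At $x=(0,1,-1)$, equation (10) reads $(m_2-m_3)(M_2+M_3)=0$. By symmetry all the $m_i$ equal a common $m$. The left side of (10) then reduces to $2m\,x_1x_2x_3\sum M_i$, so $m=0$. The three coordinate axes of $\Pi$ are therefore singular, which is case (b). ∎

Case (a) places no restriction on the charges. Take any singular vector $e$ and any $p\in\mathcal C$. At the point $p$ we have $0<|e|^2=({\rm tr}\,e)^2$, so we may normalize $e$ by $3d(e,p,p)=d(p)$. Then $d(p-e)=0$, and we obtain the exact solution
$$H=H_1\,e+H_2\,(p-e),\qquad H_i=\frac{2}{\mu\sinh2\gamma_i}+\frac{\tanh\gamma_i}{r},\qquad e^{4U}=d(p)\,H_0H_1H_2^2 ,\tag{11}$$
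with independent $\gamma_1,\gamma_2>0$.

The ratio $H_1/H_2$ runs monotonically from $\sinh2\gamma_2/\sinh2\gamma_1$ at infinity to $\tanh\gamma_2/\tanh\gamma_1$ at the horizon. The second value lies between the first and $1$. So if $h$ and $p$ are in the Kähler cone, the whole solution is, by convexity of that cone.

## 4. General Non-Extreme Solutions

For a cubic with no singular vector, Theorem 1 shows that running ratios cannot be described by harmonic functions. We now construct such solutions directly from (5).

Fix $p\in\mathcal C$ and write $Z=Z_p$. This is proportional to the central charge of the five-dimensional magnetic string. Its gradient is $-p_\perp$, so its only critical point is $\hat p$. At that point the operator $a\mapsto p\circ a$ is a positive multiple of the identity, and $Z$ has a non-degenerate minimum.

**Theorem 2.** *Let $Z_1>Z(\hat p)$, and let $D\subset\Sigma$ be the component of $\{Z\le Z_1\}$ containing $\hat p$. Suppose that $D$ is compact, and that $g(a,p\circ a)>0$ on $D$ for all $a\ne0$. Then a black hole exists for every $\mu>0$, every $q$, and every $h$ with $\hat h$ in the interior of $D$. It is analytic in $f$ on $[0,1]$, it has $y\in D$, and $Z$ is non-increasing from infinity to the horizon.*

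By the preceding remarks, the hypotheses hold for every threefold when $Z_1$ is close enough to $Z(\hat p)$.

*Proof.* We integrate outward from the horizon. For $y_*\in D$, equation (5) with $H(0)=y_*$ and $J=\partial_fH$ is equivalent to
$$H(f)=y_*+\int_0^fJ,\qquad J(f)=\frac1f\int_0^f\left(f'J\circ J-\mu^{-2}p\circ p\right)df' .$$
On a small disc in $f$, this is a contraction for $J$ in a ball of bounded holomorphic functions. There is thus a unique local solution, analytic in $f$ and continuous in $y_*$. It obeys (6)–(8). We continue it to larger $f$, for the moment allowing $f>1$.

With $a=p$, equation (8) can be written as
$$\ddot Z=g(\dot y,p\circ\dot y)+e^{-2\sigma}\left[g(p_\perp,p\circ p_\perp)+\tfrac13Z|p_\perp|^2\right].\tag{12}$$
On a neighbourhood of $D$ every term is non-negative, since $Z=g(y,p\circ y)>0$. The bracket is positive unless $y=\hat p$, and $\dot Z\to0$ at the horizon. So if $y_*\ne\hat p$, then $Z$ increases strictly with $f$ as long as $y$ remains in this neighbourhood. If $y_*=\hat p$, then $y$ is constant. In either case (7) shows that $\sigma$ decreases strictly from $+\infty$ as $f$ increases, at least linearly in $\tau$.

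Let $\sigma_h=\frac13\log d(h)$. Stop the solution at the first value $f_*\ge0$ at which $\sigma=\sigma_h$ or $Z=Z_1$. Until then $y$ lies in the compact set $D$ and (6) bounds the velocity. Hence the solution does reach $f_*$, and $f_*$ is finite.

Both stopping conditions are crossed strictly monotonically. Thus a nearby solution has not stopped by $f_*-\epsilon$ and has stopped by $f_*+\epsilon$, so $f_*$ is continuous in $y_*$. The map
$$\Phi:D\to D,\qquad \Phi(y_*)=y(f_*),$$
is therefore continuous. On $\partial D$ we have $f_*=0$, and $\Phi$ is the identity there. Since $D$ is a compact connected manifold with boundary, $\Phi$ has degree one mod 2 and is onto.

Choose $y_*$ with $\Phi(y_*)=\hat h$. Since $Z(\hat h)<Z_1$, this solution stopped at $\sigma=\sigma_h$, where $Y=h$. Equation (4) is invariant under translations of $\tau$, so $f_*^{-1/2}H(f_*f)$ is the required black hole. ∎

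To make this result global we need a condition on the intersection form. The cubic $d$ is called *hyperbolic* if, for some Kähler class $Y$ and every real $a$, the numbers $\lambda_i(a)$ defined by
$$d(Y+ta)=d(Y)\prod_{i=1}^3\big(1+t\lambda_i(a)\big)\tag{13}$$
are real. We call them the eigenvalues of $a$ at $Y$.

**Theorem 3.** *Suppose that $d$ is hyperbolic. For every $\mu>0$, every $q$, and all $p,h\in\mathcal C$, there is exactly one black hole with data $(\mu,q,p,h)$. For two black holes with the same $\mu$ and $p$, the geodesic distance between the two points $H(r)$ is non-increasing from infinity to the horizon.*

The proof uses the following published results.

1. Gårding [14]. The component of $\{d>0\}$ containing $Y$ is a convex cone. The eigenvalues are real at each of its points, and a vector lies in the cone exactly when its eigenvalues are positive. The set of vectors with all eigenvalues zero does not depend on the base point.
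2. Helton and Vinnikov, and Lewis, Parrilo and Ramana [15]. A ternary cubic that is hyperbolic with respect to $(1,0,0)$, and equal to $1$ there, has the form $\det(x_0{\bf 1}+x_1P+x_2A)$ with real symmetric $3\times3$ matrices $P,A$.
3. Cortés, Nardmann and Suhr [16]. The metric on $\Sigma$ is complete if $\Sigma$ is closed in $\mathbb R^n$.
4. Banach [17]. A symmetric trilinear form on a Euclidean space attains its norm on three equal arguments.

*Proof.* Expanding the logarithm of (13) gives
$${\rm tr}\,a=\sum\lambda_i,\quad |a|^2=\sum\lambda_i^2,\quad g(a\circ a,a)=\sum\lambda_i^3,\quad K''''(a,a,a,a)=6\sum\lambda_i^4 .\tag{14}$$
By fact 1, $g$ is positive definite on the whole Gårding cone, so this cone is $\mathcal C$. Since $d$ vanishes on its boundary, $\Sigma$ is closed. By fact 3, $\mathcal C$ is complete.

Fix $Y\in\mathcal C$ and a vector $a$, and let $N$ be the span of $Y,p,a$. Fact 2 gives a linear map $x\mapsto X$ from $N$ to real symmetric matrices, with $Y\mapsto{\bf 1}$, $p\mapsto P$, $a\mapsto A$ and $d(x)=d(Y)\det X$. This is well defined even if $Y,p,a$ are dependent, because $|x|^2={\rm Tr}X^2$. The matrix $P$ is positive definite. Polarizing (14), we find for vectors in $N$
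$$g(x,x')={\rm Tr}\,XX',\qquad g(x\circ x',x'')={\rm Tr}\,XX'X'',$$
$$K''''(p,p,a,a)=4\,{\rm Tr}\,P^2A^2+2\,{\rm Tr}\,PAPA .\tag{15}$$

*Existence.* By (15), $g(a,p\circ a)={\rm Tr}\,PA^2>0$ for $a\neq0$, everywhere on $\mathcal C$.

On the set $\{Z\le Z_1\}$, the eigenvalues of $p$ at $y$ are positive, with product $d(p)$ and sum at most $Z_1$. They therefore lie in a fixed interval $[1/R,R]$. Thus $Ry-p$ and $Rp-y$ lie in $\overline{\mathcal C}$, which bounds the eigenvalues of $y$ at $p$. So $\{Z\le Z_1\}$ is bounded, and hence compact. It is connected, because each component contains a minimum of $Z$ and $\hat p$ is the only critical point. Theorem 2 now applies for every $Z_1>Z(\hat p)$.

*Curvature.* Three real numbers with zero sum satisfy
$$\Big|\sum\lambda_i^3\Big|\le\frac1{\sqrt6}\Big(\sum\lambda_i^2\Big)^{3/2},\qquad \sum\lambda_i^4=\frac12\Big(\sum\lambda_i^2\Big)^2 .$$
The first relation is Lindemann's bound on the cubic form of a complete special real manifold [18]. Together with fact 4, it gives for traceless $x,x'$
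$$x\circ x'=\tfrac13g(x,x')Y+(x\circ x')_\perp,\qquad |(x\circ x')_\perp|\le|x||x'|/\sqrt6 .\tag{16}$$
The curvature of a Hessian metric is $R(a,b)c=b\circ(a\circ c)-a\circ(b\circ c)$, and this depends only on traceless parts. For orthonormal traceless $x,x'$, the sectional curvature is
$$|x\circ x'|^2-g(x\circ x,x'\circ x')\le\tfrac16-\tfrac13+\tfrac16=0 .$$
So $\mathcal C$ is complete, simply connected and non-positively curved.

*Convexity of the potential.* We claim that
$$\nabla^2V(a,a)\ge4\,{\rm Tr}\,PAPA\ge0 .\tag{17}$$
The second inequality holds because $P$ is positive. For the first, we start from
$$\nabla^2V(a,a)=K''''(p,p,a,a)-2g(p\circ p,a\circ a).$$
The last term is not determined by the matrices, since products of vectors in $N$ need not lie in $N$.

For $x,x'\in N$, let $b(x,x')$ be the part of $x\circ x'$ orthogonal to $N$. Let $B(x,x')$ be the part of $\frac12(XX'+X'X)$ orthogonal to the image of $N$. Both vanish when one argument is $Y$. By (15), the parts along $N$ and along its image correspond isometrically. Hence
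$$g(p\circ p,a\circ a)={\rm Tr}\,P^2A^2-\Delta,\qquad \Delta=B(p,p)\cdot B(a,a)-b(p,p)\cdot b(a,a).$$
Using $|[P,A]|^2=2\,{\rm Tr}\,P^2A^2-2\,{\rm Tr}\,PAPA$, we obtain
$$\nabla^2V(a,a)=4\,{\rm Tr}\,PAPA+|[P,A]|^2+2\Delta .$$

It remains to show that $|[P,A]|^2+2\Delta\ge0$. This expression depends only on $p_\perp$ and $a_\perp$, and is quadratic in each. For traceless $x\in N$, equation (16) gives $|x\circ x|^2\le\frac12|x|^4={\rm Tr}X^4$. Therefore
$$|b(x,x)|\le|B(x,x)| .\tag{18}$$
If $p_\perp$ and $a_\perp$ are dependent, (18) gives $\Delta\ge0$ and we are done.

Otherwise scale them to unit length. Write $p_\perp=cx_1+sx_2$ and $a_\perp=cx_1-sx_2$, with $x_1,x_2$ orthonormal and $c^2+s^2=1$. With $B_{ij}=B(x_i,x_j)$ and $b_{ij}=b(x_i,x_j)$, we have
$$B(p,p)\cdot B(a,a)=|c^2B_{11}+s^2B_{22}|^2-4c^2s^2|B_{12}|^2,$$
$$b(p,p)\cdot b(a,a)\le|c^2b_{11}+s^2b_{22}|^2\le\left(c^2|B_{11}|+s^2|B_{22}|\right)^2 .$$
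Subtract these, and use $2|B_{11}||B_{22}|\le|B_{11}|^2+|B_{22}|^2$ and $[P,A]=-2cs[X_1,X_2]$. The result is
$$|[P,A]|^2+2\Delta\ \ge\ 2c^2s^2\Big(2|[X_1,X_2]|^2-|B_{11}-B_{22}|^2-4|B_{12}|^2\Big).\tag{19}$$

Now let $W=X_1+iX_2$. This is a complex symmetric matrix with ${\rm Tr}\,W={\rm Tr}\,W^2=0$. By the Cayley-Hamilton theorem, $W^2$ is the adjugate of $W$, and ${\rm Tr}\,W^3=3\det W$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the elementary symmetric functions of the three non-negative eigenvalues of $WW^\dagger$. In the Hermitian trace inner product,
$$|\bar W|^2=\epsilon_1,\qquad |W^2|^2=\epsilon_2,\qquad |\langle W^2,\bar W\rangle|^2=|{\rm Tr}\,W^3|^2=9\epsilon_3 .$$
The matrix $B_{11}-B_{22}+2iB_{12}$ is the part of $W^2$ orthogonal to ${\bf 1}$, $W$ and $\bar W$. Removing only the component along $\bar W$ gives the upper bound
$$|B_{11}-B_{22}|^2+4|B_{12}|^2\le\epsilon_2-9\epsilon_3/\epsilon_1 .$$
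On the other hand $[W,W^\dagger]=-2i[X_1,X_2]$, so
$$2|[X_1,X_2]|^2={\rm Tr}(WW^\dagger)^2-|W^2|^2=\epsilon_1^2-3\epsilon_2 .$$
The bracket in (19) is thus at least
$$\frac{\epsilon_1^3-4\epsilon_1\epsilon_2+9\epsilon_3}{\epsilon_1}.$$
This is non-negative by Schur's inequality for three non-negative numbers, and (17) follows.

*Uniqueness.* We use the distance argument familiar from harmonic map proofs of black hole uniqueness [19]. Let $Y(\tau)$ and $\tilde Y(\tau)$ be black holes with the same $\mu$ and $p$, and put $\rho=\frac12{\rm dist}(Y,\tilde Y)^2$. At each $\tau$, let $\xi(s)$, $0\le s\le1$, be the geodesic from $Y$ to $\tilde Y$.

On a complete, simply connected space of non-positive curvature, the squared distance is smooth and jointly convex. Equation (4) therefore gives
$$\ddot\rho\ \ge\ \frac12\left[\frac{d}{ds}V(\xi(s))\right]_{s=0}^{s=1}\ \ge\ 0,$$
where the last step is (17).

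Dilations are isometries, so $\rho=\frac12{\rm dist}(H,\tilde H)^2$, and this is bounded. A bounded convex function on $[0,\infty)$ is non-increasing. This proves the last statement of the theorem. If $h=\tilde h$, then $\rho(0)=0$ and the two solutions coincide. ∎

## 5. Examples

Our first example is any K3-fibred threefold. The fibre class has zero self-intersection, so it is a singular vector. Equation (11) gives exact solutions with two magnetic boost parameters for every ample $p$.

In particular, consider the quantum corrected $STU$ model, $d=z^1z^2z^3+a(z^3)^3$ with $a\ne0$. Its coupling matrix is not block diagonal in any constant basis. That would require $d$ to factor into polynomials in separate variables, whereas its quadratic factor has rank three. Only solutions with frozen ratios were found for this model in [3,9]. However, $(1,0,0)$ is singular, and (11) becomes
$$H^1=p^1H_1+\frac{a(p^3)^2}{p^2}(H_1-H_2),\qquad H^2=p^2H_2,\qquad H^3=p^3H_2 .\tag{20}$$
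The ratio $z^1/z^2$ runs whenever $\gamma_1\ne\gamma_2$. The block analysis misses this solution because the basis $e,\ p-e$ depends on the charges.

Next, let the threefold be a complete intersection in $\prod_i\mathbb P^{n_i}$, cut out by equations of multidegrees $a^i_\alpha\ge0$. On the span of the hyperplane classes,
$$d(Y)\ \propto\ \prod_\alpha\Big(\sum_ia^i_\alpha\partial_i\Big)\prod_i(Y^i)^{n_i}.$$
The monomial is hyperbolic with respect to every point of the positive orthant. Differentiation along a positive vector preserves this property [14]. By taking limits, so does differentiation along a non-negative vector, provided the result is nonzero.

Hence $d$ is hyperbolic whenever the hyperplane classes span $H^{1,1}$, that is, whenever the description is favourable. According to [20], such a description is known for 7820 of the 7868 configurations in the standard list that are not direct products. Theorem 3 applies to all of them.

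For the bicubic, $d\propto z^1z^2(z^1+z^2)$. There is a unique black hole for all ample $p$ and $h$. Since $\Sigma$ is a curve and $Z$ is monotonic, $y$ stays between $\hat h$ and $\hat p$, and so inside the Kähler cone. This cubic has no singular vector, and by (12) the ratios are frozen only when $\hat h=\hat p$. The solution is therefore harmonic only when $h$ is parallel to $p$.

For the tetraquadric, $d$ is proportional to the third elementary symmetric polynomial in four variables. This is Cayley's irreducible cubic, whose singular vectors lie on the four coordinate axes. For ample $p$, Theorems 1 and 3 show that the black hole is harmonic exactly when $h$ lies in one of the four planes spanned by $p$ and an axis. It is then given by (11).

Our last example shows that existence can fail without hyperbolicity. Take
$$d=d_0(x)-w^3,$$
which is the form of the cubic when a divisor can shrink to a point at $w=0$. Let $y_b=(x_b,0)$ be a boundary point of $\Sigma$ at which the Hessian of $-\log d_0$ is positive definite, and let $p_w\ne0$. We claim that *for each sufficiently large $\mu$, there is no black hole with $h\in\Sigma$ sufficiently close to $y_b$.*

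To see this, apply (8) with $a=-\partial_w$, for which $Z_a=3w^2$. For any vector $b$, we have on $\Sigma$
$$g(a,b\circ b)=\tfrac12\partial_b^2\left(3w^2/d\right)=3b_w^2-6wb_w\,{\rm tr}\,b+\tfrac32w^2\left(|b|^2+({\rm tr}\,b)^2\right).$$
This is non-negative for the traceless vector $b=\dot y$, and it equals $3p_w^2+O(w)$ for $b=p$. In a small neighbourhood $\mathcal O$ of $y_b$ the hypersurface $\Sigma$ has $w>0$, and there are positive constants $v_1,c$ such that
$$v\le v_1,\qquad g\ge c\left(|dx|^2+w\,dw^2\right),\qquad \ddot Z_a\ge p_w^2e^{-2\sigma}.$$

Suppose a black hole exists with $h\in\Sigma$ near $y_b$, so that $\sigma(0)=0$. By (7), the path $y(\tau)$ has length at most $2\sqrt{v_1}/\mu$ before it leaves $\mathcal O$. The lower bound on $g$ shows that a smaller neighbourhood of $y_b$ is at positive distance from $\Sigma\setminus\mathcal O$. So for large $\mu$ the path never leaves $\mathcal O$.

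Equation (6) then gives $\dot\sigma\le\nu$, where $\nu^2=\mu^2/4+v_1/3$. Integrating $\ddot Z_a\ge p_w^2e^{-2\nu\tau}$ twice from the horizon, we find
$$3h_w^2\ \ge\ \frac{p_w^2}{4\nu^2}.$$
This fails when $h$ is close enough to $y_b$, which proves the claim.

A non-hyperbolic binary cubic is linearly equivalent to $x^3-w^3$, with $\mathcal C=\{0<w<x\}$. The degree 18 hypersurface in $\mathbb P_{1,1,1,6,9}$ is of this type. Combining the claim with Theorem 3, we conclude that *for $n=2$, black holes exist for all $\mu>0$ and all $p,h\in\mathcal C$ if and only if $d$ is hyperbolic.*

## 6. Physical Parameters and Discussion

The solutions of section 4 depend on the $2n+2$ parameters $(\mu,q,p^A,h^A)$, which fill an open set. Boost parameters can be defined as in [3], by $p^A=\frac12\mu h^A\sinh2\gamma_A$. They may therefore all be varied independently, for every Calabi-Yau threefold.

From (2), the mass, entropy and temperature are
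$$E=\frac\mu8\cosh2\gamma_0+\frac34\dot\sigma(0),\qquad S=\pi\mu^2\sqrt{H_0\,d(H)}\,\Big|_{r=\mu},\qquad T=\frac{\mu}{4S}.$$
For the exact solutions (11) these give
$$E=\frac\mu8\left(\cosh2\gamma_0+\cosh2\gamma_1+2\cosh2\gamma_2\right),\qquad S=\pi\mu^2\cosh\gamma_0\cosh\gamma_1\cosh^2\gamma_2 .$$
The electric charge enters only through (3), so the results hold for either sign of $q$. The case $q=0$ describes non-extreme magnetic strings in five dimensions.

Two features of the attractor mechanism survive at every temperature in hyperbolic models. The central charge $Z$ never increases on the way to the horizon, and flows that start from different asymptotic moduli never move apart.

The scope of these results is as follows. Uniqueness has been proved among static, spherically symmetric, axion-free solutions at fixed $\mu=4TS$. Theorem 1 classifies the solutions that are linear in $1/r$, and does not exclude other closed forms. For $n\ge3$, Theorem 3 confines the moduli to the region $Z\le Z(\hat h)$ of the supergravity moduli space. If this region crosses a wall of the Kähler cone, we have not shown that the solution avoids the wall. It also remains open whether hyperbolicity is necessary for global existence when $n\ge3$.
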